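\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Ss}{\mathcal{S}}

\begin{document}

\title{A genus count for tori and Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An essential torus can be made to meet a strongly irreducible Heegaard surface in essential curves, but many curves may be needed. Thompson proved that, for a splitting of minimal genus, four curves suffice after a change of essential surface and Heegaard surface, unless the splitting is not thin or an essential torus bounds a Seifert-fibered space over the disk with two exceptional fibers. We give a simpler proof, in which a count of genus replaces the case analysis of disks and bands.
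\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Haken \cite{H}, a Heegaard surface in a reducible 3-manifold meets some essential sphere in one curve. For an essential torus and a strongly irreducible Heegaard surface, the curves of intersection can be made essential in both surfaces (Kobayashi \cite{K}; see also Hempel \cite{He}). No universal bound on their number is possible, as examples of Derby-Talbot \cite{DT} show. Thompson \cite{T} obtained a bound, with two exceptions, by letting both surfaces change.

As in \cite{T}, a Seifert-fibered space is {\it boundary small} if it fibers over the disk with two exceptional fibers. The theorem is the following.

\begin{Thm}[Thompson]\label{Main}
Suppose that the closed, orientable 3-manifold $M$ contains an essential torus and has a strongly irreducible Heegaard splitting of minimal genus. Then at least one of these statements is true.
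\begin{enumerate}
\item[i.] Some essential surface $G$ meets some minimal genus Heegaard surface in at most four simple closed curves, each essential in both surfaces.
\item[ii.] The handle decomposition given by a minimal genus Heegaard splitting of $M$ is not thin.
\item[iii.] Some essential torus in $M$ bounds a boundary small Seifert-fibered space.
\end{enumerate}
\end{Thm}

The only earlier proof we know is Thompson's, and we keep her plan. She minimizes the intersection of a torus $T$ with a Heegaard surface $F$, and boundary compresses twice to get two disks in one handlebody that miss an annulus $A$ of $T$ in the other. She then surgers $F$ along $A$ and applies a theorem of Casson and Gordon. The difficulty is that the two disks may not simplify $F$ enough. In \cite{T} this is met by going through their possible positions: both separating, parallel, or one a meridian of a solid torus cut off by the other. In the last two cases the annuli are rebuilt from the disks by attaching bands, and further subcases follow.

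We need none of these cases. We begin by ruling out parallel curves of $T\cap F$, so that $T$ cuts both handlebodies into pieces of genus at least two. A boundary compression lowers the genus of one piece by one, and strong irreducibility lets us make the first compression in a piece of genus at least three. So two compressions cannot produce a ball, and this is all that we need to know about the position of the two disks. The surgery step also becomes simpler. The same genus bound shows that a separating $A$ gives (ii) directly, so the Casson--Gordon argument is run only once.

The cut-and-paste in Lemma \ref{faces} and the alternatives in Lemma \ref{incomp} come from \cite{T}, though no result of that paper is assumed. The count in Lemma \ref{pair} is the new step. The general device of removing annuli from a union of surfaces, so that its parts have negative Euler characteristic, appears in another setting in \cite{R}.

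\subsection{Outline of the paper}

Section 2 fixes terminology and states the standard facts that we use. Section 3 contains the proof.

\section{Background and Definitions}

We write $X|S$ for $X$ cut along $S$. A closed, connected, orientable surface in $M$ is {\it essential} if it is incompressible and not a sphere. A simple closed curve is {\it nontrivial} if it is not null-homotopic in $M$; it is then essential in every surface that contains it. When $M$ is irreducible, a compressible torus either bounds a solid torus or lies in a ball. So it bounds a solid torus if it contains a nontrivial curve.

\subsection{Heegaard splittings}

A Heegaard splitting is {\it weakly reducible} if its surface has disjoint compressing disks on opposite sides, and {\it strongly irreducible} otherwise. We quote three results.

\begin{enumerate}
\item[(H)] A closed, orientable 3-manifold with a strongly irreducible Heegaard splitting of genus at least two is irreducible \cite{H}.
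\item[(K)] An essential torus in such a manifold can be isotoped to meet the strongly irreducible Heegaard surface transversely in nontrivial curves (\cite{K}, \cite[Lemma 3.6]{He}).
\item[(CG)] Let $N$ be a handlebody $H$ with one or more 2-handles attached, such that $\partial N$ contains no sphere. If $\partial N$ compresses in $N$, then the Heegaard splitting of $N$ determined by $\partial H$ is weakly reducible \cite{CG}.
\end{enumerate}

\subsection{Thin position for 3-manifolds}\label{thin}

Following Scharlemann and Thompson \cite{ST}, build $M$ from 0-handles, then alternating batches of 1-handles and 2-handles, then 3-handles. A {\it level} is the boundary just after a batch of 1-handles, with the spheres that bound 0- or 3-handles omitted. Its {\it complexity} is the sum of $2h-1$ over its components of genus $h>0$. The decomposition is {\it thin} if its list of complexities, in non-increasing order, is lexicographically least among all decompositions of $M$.

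A Heegaard splitting of genus $g\geq 2$ has a single level, of complexity $2g-1$. Hence it is not thin if $M$ has a decomposition whose levels all have complexity less than $2g-1$.

Suppose that a level of genus $g$ is a weakly reducible Heegaard surface for the part of $M$ formed by the adjacent batches. Regard the two disjoint disks as the cocore of a 1-handle and the core of a 2-handle, and attach the 2-handle first. This replaces the level by two levels, each obtained from it by one compression, and so each of complexity less than $2g-1$.

\subsection{Trading an annulus for a disk}\label{trade}

Let $\Ss$ be a system of disjoint, properly embedded disks and incompressible annuli in a handlebody $H$, with at least one annulus. We use two standard facts. First, the components of $H|\Ss$, which we call {\it pieces}, are handlebodies. Second, some annulus $B$ of $\Ss$ has a boundary compressing disk $\Delta$ that meets $\Ss$ only in a spanning arc of $B$.

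Let $V$ be the piece containing $\Delta$. A regular neighborhood of $B\cup\Delta$ in $V$ is a solid torus $U\cong B\times I$, whose frontier is a disk $D$ disjoint from all of $\Ss$. To {\it trade} $B$ for $D$ is to replace $B$ by $D$ in $\Ss$. This cuts $U$ off $V$ along a disk, and adds it as a collar on the other side of $B$. Therefore {\it a trade lowers the genus of $V$ by one and leaves the genera of the other pieces unchanged.}

\section{Proof of Theorem \ref{Main}}

Assume that (ii) and (iii) are false; we prove (i). Since $\pi_1(M)$ contains $\mathbb{Z}^2$, the Heegaard genus $g$ of $M$ is at least two, and $M$ is irreducible by (H). Since (ii) is false, every genus $g$ splitting of $M$ is strongly irreducible, by \S\ref{thin}.

By (K), some essential torus $T$ meets some genus $g$ Heegaard surface $F$ transversely in nontrivial curves. Choose such $T$ and $F$ so that $C=T\cap F$ has as few curves as possible, and let $H_1$ and $H_2$ be the handlebodies bounded by $F$. The curves cut $T$ into incompressible annuli that lie alternately in $H_1$ and $H_2$. If $|C|\leq 4$ we take $G=T$. So suppose that $|C|\geq 6$.

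There are three lemmas. The first two find an annulus and two disks, and the third shows that the surface built from them is incompressible.

\begin{Def}
A {\em face} is a component of $F|C$. A family $\D$ of disjoint, properly embedded disks in a handlebody $H$ is {\em independent} if no component of $H|\D$ is a ball.
\end{Def}

The disks of an independent family are essential. A ball contains no incompressible annulus, so if no piece of a system $\Ss$ is a ball, then the disks of $\Ss$ are independent.

\begin{Lem}\label{faces}
Every face has negative Euler characteristic.
\end{Lem}

\begin{proof}
No face is a disk, because the curves of $C$ are nontrivial. Suppose that a face $S$ is an annulus. Then $\partial S$ cuts $T$ into annuli $R_1$ and $R_2$, and each $T_j=R_j\cup S$ is a torus or a Klein bottle.

If $T_j$ is a Klein bottle, its regular neighborhood $Z$ fibers over the disk with two exceptional fibers of order two. As (iii) is false, $\partial Z$ is compressible. It contains a nontrivial curve, so the exterior of $Z$ is a solid torus. Then $\pi_1(Z)$ maps onto $\pi_1(M)$, and its index two subgroup $\pi_1(\partial Z)$ has cyclic image. This is impossible, since $\pi_1(M)$ contains $\mathbb{Z}^2$.

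So both $T_j$ are tori. Push $S$ off $F$, toward the side on which one end of $R_j$ lies. This makes $T_j$ meet $F$ transversely in a proper subset of $C$. By minimality $T_j$ is compressible, and so it bounds a solid torus $Z_j$. Neither $Z_j$ contains $T$, so $Z_1\cap Z_2=S$, and $Z_1\cup Z_2$ has boundary $T$. The core of $S$ is nontrivial, so a fibration of $S$ by circles extends to a Seifert fibration of each $Z_j$. Both have an exceptional fiber, since otherwise $Z_1\cup Z_2$ would be a solid torus. This gives (iii), a contradiction.
\end{proof}

\begin{Lem}\label{pair}
Each $H_i$ contains an essential disk $D_i$ disjoint from $T$. After exchanging $H_1$ and $H_2$ if necessary, some annulus $A$ of $T\cap H_1$ is disjoint from an independent pair of disks in $H_2$.
\end{Lem}

\begin{proof}
The boundary of a piece of $H_i|T$ is made of faces and annuli, so by Lemma \ref{faces} every piece has genus at least two. Make one trade in each $H_i$, obtaining a disk $D_i$ in a piece $V_i$ of $H_i|T$. No ball appears, so $D_i$ is essential. By strong irreducibility $\partial D_1$ meets $\partial D_2$. Hence both curves lie in one face $P$, which is common to $V_1$ and $V_2$. Compressing $P$ along $D_1$ produces no sphere, because $D_1$ is essential, and no disk, because the curves of $C$ are nontrivial. Thus $\chi(P)\leq -2$.

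Suppose that $V_1$ and $V_2$ both have genus two. Then $\chi(P)=-2$, and $P$ is the only face of either piece. So an annulus of $T|C$ with one boundary curve in $\partial P$ has both in $\partial P$. Going around $T$, we find that every curve of $C$ lies in $\partial P$. But a connected surface with $\chi=-2$ has at most four boundary curves.

We may therefore assume that $V_2$ has genus at least three. Let $B$ be the annulus that was traded for $D_2$. After that trade, all pieces in $H_2$ still have genus at least two. A second trade, producing a disk $E$, thus leaves no ball, and $\{D_2,E\}$ is independent. Both disks miss $C-\partial B$. There are at least three annuli in $T\cap H_1$ and only two of them meet $B$; let $A$ be any other.
\end{proof}

We now build a submanifold $L$ whose boundary will supply $G$. Consider the independent families $\D$ in $H_2$ that miss $\partial A$. For such a family, $K=H_2|\D$ satisfies $\chi(K)=1-g+|\D|\leq 0$. Choose $\D$ with the most disks and, subject to that, so that $K$ has the fewest components. Then $|\D|\geq 2$ by Lemma \ref{pair}, and $K$ has two properties. (Disks in $K$ are always isotoped off the copies of $\D$ in $\partial K$, so that they are also disks in $H_2$.)

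\begin{enumerate}
\item[(a)] {\it Every component of $K$ meets $\partial A$.} If a component $Y$ did not, we could replace a disk of $\D$ lying between $Y$ and another component by a non-separating disk of $Y$. The new family would be independent, with fewer complementary components.
\item[(b)] {\it Every essential disk in $K$ meets $\partial A$.} Otherwise we could add the disk to $\D$. A separating essential disk creates no ball. Neither does a non-separating one that misses $\partial A$, since by (a) the component that results contains a nontrivial curve.
\end{enumerate}

Let $A\times I$ be a thin product neighborhood of $A$ in $H_1$, and put
\[
L=K\cup (A\times I),\qquad N=\overline{M-L}=(H_1|A)\cup(\D\times I).
\]
Divide $A\times I$ into a 1-handle, running along a spanning arc of $A$, and a 2-handle. The union of $K$ with the 1-handle is connected, by (a), so it is a handlebody of genus $g+1-|\D|\leq g-1$. Thus
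\begin{equation}
\text{$L$ can be built with a single level, of genus at most $g-1$.}\tag{$*$}
\end{equation}
Also by (a), each component of $\partial L$ contains a copy of $A$, and so is not a sphere.

\begin{Lem}\label{incomp}
The surface $\partial L$ is incompressible in $N$ and in $L$.
\end{Lem}

\begin{proof}
First, $A$ does not separate $H_1$. If it did, $H_1|A$ would consist of two handlebodies $X\supset D_1$ and $X'$, with genera adding up to $g+1$. Each has genus at least two by Lemma \ref{faces}, so $X$ has genus at most $g-1$. By strong irreducibility every disk of $\D$ meets $D_1$, and so has its boundary on $X$. Hence $\partial X'\subset\partial L$. Build $L$ as in $(*)$, add $X'$ as 2- and 3-handles, add $\D\times I$ as 1-handles, and add $X$ as 2- and 3-handles. The second and last level is $\partial X$. Both levels have genus less than $g$, which gives (ii), a contradiction.

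So $H'=H_1|A$ is a handlebody of genus $g$, and $N$ is $H'$ with the 2-handles $\D\times I$ attached. Building $L$, then $\D\times I$, then $H'$ gives a decomposition of $M$ with two levels: the one in $(*)$, and $\partial H'$. If $\partial L$ compressed in $N$, then $\partial H'$ would be weakly reducible in $N$ by (CG). By \S\ref{thin} we could replace it by levels of complexity less than $2g-1$, again giving (ii).

Finally, suppose that $\partial L$ compresses in $L$. Let $R=a\times I$, where $a$ is the core of $A$. Then $L|R$ is a copy of $K$, in which the two copies of $R$ are annular neighborhoods of the curves of $\partial A$. Choose a compressing disk $\Delta$ that meets $R$ minimally. Since $a$ is nontrivial, the usual surgeries along innermost circles and outermost arcs in $R$ show that $\Delta\cap R$ consists of spanning arcs of $R$. There is at least one arc. Otherwise, by (b), $\partial\Delta$ would bound a disk in $\partial K$; this disk could not contain a curve of $\partial A$, and so would lie in $\partial L$.

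An outermost arc in $\Delta$ now cuts off a disk in $K$, hence in $H_2$, that crosses $\partial A$ exactly once. Attach $A\times I$ to $H_2$ as a 1-handle and a 2-handle. The attaching curve of the 2-handle crosses this disk exactly once, so $H_2\cup(A\times I)$ is a handlebody. Its complement is $H'$. Thus $\partial H'$ is a genus $g$ Heegaard surface that meets $T$ in $C-\partial A$, contrary to the minimality of $|C|$.
\end{proof}

\begin{proof}[Conclusion of proof of Theorem \ref{Main}]
By Lemma \ref{incomp}, each component of $\partial L$ is an essential surface in $M$. Push one of them slightly into $L$ and call it $G$. The Heegaard surface $F$ meets the interior of $L$ only in the two annuli $\partial A\times I$, and $G$ crosses each of these in at most two curves parallel to its core. So $G\cap F$ consists of at most four curves, all nontrivial, and (i) holds.
\end{proof}

\end{document}
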